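\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\av}{av}

\newcommand{\kbar}{\bar{k}}
\newcommand{\Xbar}{\bar{X}}
\newcommand{\Ubar}{\bar{U}}
\newcommand{\Dbar}{\bar{D}}
\newcommand{\Ebar}{\bar{E}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp bounds on the Brauer groups of log K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

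\begin{abstract}
Let $U$ be obtained by removing a smooth anticanonical curve from a del Pezzo surface of degree at most $7$ over a number field $k$. We show that the largest possible order of $\Br U/\Br k$ is exactly $256$ times the largest order of the torsion subgroup of an elliptic curve over $k$, and we determine which transcendental Brauer groups occur. We also give a uniform bound for all non-proper log K3 surfaces. It is optimal in terms of the degree of $k$ in each Picard rank at least $7$, and optimal over $\Q$ in every rank.
\end{abstract}

\maketitle

\section{Introduction}

The Brauer group of a surface over a number field supplies obstructions to the existence of rational and integral points, and one would like to know how large it can be. For complements of smooth anticanonical curves in del Pezzo surfaces of degree at most $7$, Bright and Lyczak~\cite{BL} bounded its order, modulo constants, in terms of the degree of the field. We determine the best possible bound. Write $T(k)$ for the largest order of the torsion subgroup of $E(k)$, as $E$ runs over the elliptic curves over a number field $k$, and $T(m)$ for the maximum of $T(k)$ over the fields of degree $m$.

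\begin{thm}\label{thm:dP}
Let $X$ be a del Pezzo surface of degree $d\le 7$ over a number field $k$ of degree $m$, let $D\in\lvert -K_X\rvert$ be a smooth curve, and put $U=X\setminus D$. Then
\[
\#(\Br U/\Br k)\le 2^{9-d}\,T(k)\le 2^8\,T(m).
\]
Over every number field $k$, the first inequality is an equality for some $U$ with $d=1$ and for some $U$ with $d=2$. In particular, the bound $2^8T(m)$ is attained for every $m$.
\end{thm}

The number $T(m)$ is finite by Merel's theorem~\cite{Merel}, and Parent~\cite{Parent} made this effective. The bound of~\cite[Theorem~1.1]{BL} is $2^{14}N(240m)^2$, where $N(m)$ is the largest order of a torsion point in degree $m$; note that $T(m)\le N(m)^2$. By Theorem~\ref{thm:dP}, any further estimate for these Brauer groups in terms of $m$ is equivalent to an estimate for $T(m)$. The known values $T(1)=16$, $T(2)=24$ and $T(3)=28$ (see~\cite{Mazur,KM,Kamienny,DEHMZ}) give the optimal bounds $4096$ over $\Q$, $6144$ over quadratic fields and $7168$ over cubic fields.

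Let $\Ubar$ be the base change of $U$ to an algebraic closure $\kbar$. As usual, the kernel $\Br_1U$ of $\Br U\to\Br\Ubar$ is called the \emph{algebraic}, and $\Br U/\Br_1U$ the \emph{transcendental Brauer group}. The latter can be classified completely.

\begin{thm}\label{thm:tr}
Fix a number field $k$ and a degree $1\le d\le 7$. The groups $\Br U/\Br_1U$, for $U$ as in Theorem~\ref{thm:dP}, are up to isomorphism exactly the finite subgroups of the groups $E(k)$, for $E$ an elliptic curve over $k$.
\end{thm}

Over $\Q$ these are the fifteen groups of Mazur's theorem.

The background to these results is a conjecture about K3 surfaces. The Brauer group of a K3 surface over a number field is finite modulo constants~\cite{SZ}, and V\'arilly-Alvarado~\cite{VA} has predicted a bound depending only on the degree of the field and the geometric Picard lattice. This is known in special cases, such as that of surfaces of CM type~\cite{OS}. Following Harpaz~\cite{Harpaz}, a \emph{log K3 surface} is a geometrically simply connected surface $U=X\setminus D$, where $X$ is smooth and projective and $D$ is an anticanonical divisor which geometrically has simple normal crossings. We prove the analogue of the conjecture whenever $D\ne0$, with no positivity assumption on $D$.

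To state the result, let $w(k)$ be the largest $n$ such that $\zeta_n+\zeta_n^{-1}\in k$, where $\zeta_n$ is a primitive $n$th root of unity. Define $c_\rho$ for $1\le\rho\le10$ by Table~\ref{table}, and for $\rho\ge11$ put $c_\rho=2^{\rho-2}$ if $\rho$ is odd and $c_\rho=2^{\rho-4}$ if $\rho$ is even.

\begin{thm}\label{thm:logK3}
Let $U=X\setminus D$ be a non-proper log K3 surface over a number field $k$, and let $\rho$ be the rank of $\Pic\Ubar$.
\begin{enumerate}
\item If $D$ is smooth, then $\rho\ge1$ and $\#(\Br U/\Br k)\le c_\rho T(k)$. This bound is attained over every $k$ if $\rho\le2$ or $\rho\ge7$, and over $\Q$ if $\rho\ne4$.
\item If $D$ is singular, then $\#(\Br U/\Br k)\le 2^\rho w(k)$. This bound is attained for every $\rho\ge0$ over every $k$ with a real place.
\end{enumerate}
\end{thm}

The maximum $w(m)$ of $w(k)$ in degree $m$ is the largest $n$ for which $[\Q(\zeta_n):\Q]$ divides $2m$, and is achieved by a subfield of $\mathbb R$. So, for every $m$ and every $\rho\ge7$, the optimal bound for non-proper log K3 surfaces is
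\[
\max\{c_\rho T(m),\,2^\rho w(m)\}.
\]
For $m=1$ we obtain the optimal bound in every rank, because in rank $4$ the second term is the larger. The values are listed in Table~\ref{table}.

\begin{table}[tbp]
\begin{center}\small
\begin{tabular}{l|ccccccccccc}
$\rho$ & 0&1&2&3&4&5&6&7&8&9&10\\
\hline
$c_\rho$ & --&1&1&6&5&16&27&128&256&256&256\\
Maximum over $\Q$ & 6&16&24&96&96&256&432&2048&4096&4096&6144
\end{tabular}
\end{center}
\caption{The constants $c_\rho$, and the largest order of $\Br U/\Br\Q$ for a non-proper log K3 surface over $\Q$. For $\rho\ge10$ the latter is $6\cdot2^\rho$.}
\label{table}
\end{table}

Several families have been studied before. For smooth $D$, the connection with isogenies of elliptic curves appears in the work of Colliot-Th\'el\`ene and Wittenberg~\cite{CTW} on cubic surfaces, in that of Jahnel and Schindler~\cite{JS} in degree $4$, and in~\cite{BL}. For singular $D$, Markoff surfaces were treated in~\cite{CTWX,LM}. Alfaraj~\cite{Alfaraj} computed $\Br\Ubar$, and deduced a uniform bound, for the complement of any singular plane section of a smooth cubic surface.

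Our upper bounds come from a volume estimate for the cohomology of a lattice, and from a form of the isogeny argument that needs no extension of the base field. For the lower bounds we construct surfaces whose period map lifts through a given isogeny.

\begin{remark}
The method of~\cite{BL} leaves aside the transcendental Brauer group when $X$ is a form of $\P^2$ or of $\P^1\times\P^1$, where the algebraic part is infinite. Proposition~\ref{prop:tr} shows that $\#(\Br U/\Br_1U)\le T(k)$ in these cases too.
\end{remark}

\section{Proof of the upper bounds}

From now on $k$ is a number field and $\Gamma=\Gal(\kbar/k)$. We let $X$ be a smooth, projective, geometrically rational surface over $k$ and $D\subset X$ a non-empty reduced curve, and put $U=X\setminus D$ and $\rho=\rk\Pic\Ubar$. Quotients by $\Br k$ mean quotients by its image. We shall often impose the condition
\begin{equation}\label{star}
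\H^0(\Ubar,\Gm)=\kbar^\times\quad\text{and}\quad\Pic\Ubar\text{ is torsion-free}.\tag{$*$}
\end{equation}
By the Kummer sequence, it says that $\H^1(\Ubar,\mu_n)=0$ for all $n$, so it holds if $\Ubar$ is simply connected. Since $\H^3(k,\Gm)=0$, the Hochschild--Serre spectral sequence shows that~\eqref{star} implies
\begin{equation}\label{eq:alg}
\Br_1U/\Br k\cong\H^1(k,\Pic\Ubar).
\end{equation}

Every non-proper log K3 surface is of this kind. Indeed, its compactification is geometrically simply connected and has no pluricanonical forms, so is geometrically rational by Castelnuovo's criterion. The curve $\Dbar$ is connected because $\H^1(X,K_X)=0$, and by adjunction it is either smooth of genus $1$ or a cycle of rational curves.

Conversely, suppose that $D$ is a smooth anticanonical curve. Then $\Pic\Ubar=\Pic\Xbar/\Z K_X$ and $\rho=9-K_X^2$. If $\Xbar$ contains a $(-1)$-curve $L$, as it does when $\rho\ge2$, then $U$ is a log K3 surface. For, over $\mathbb C$, the fundamental group of $U$ is normally generated by a loop around $D$; as $L\cdot D=1$, this loop contracts in the affine line $L\setminus D$.

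\subsection{The algebraic Brauer group}

Let a finite group $G$ act on a lattice $M$. Write $\av\colon M\to M^G\otimes\Q$ for the average over $G$, and put
\[
M^\circ=\ker(\av),\qquad \iota(M)=[\av(M):M^G]=[M:M^G\oplus M^\circ].
\]
When $\Gamma$ acts on $M$ through a finite quotient $G$, we have $\H^1(k,M)=\H^1(G,M)$. For cyclic groups the inequality below is the familiar estimate for $\det(1-g)$; we do not know a reference for the general case.

\begin{lem}\label{lem:lattice}
We have $\iota(M)\cdot\#\H^1(G,M)=\#\H^1(G,M^\circ)\le2^{\rk M^\circ}$. Equality holds if $G$ has order $2$.
\end{lem}

\begin{proof}
The action on the lattice $\av(M)$ is trivial, so there is an exact sequence
\[
0\to M^G\to\av(M)\to\H^1(G,M^\circ)\to\H^1(G,M)\to0.
\]
This gives the first equality. Put $V=M^\circ\otimes\mathbb R$. As $V^G=0$, we have
\begin{equation}\label{eq:fixed}
\H^1(G,M^\circ)\cong M'/M^\circ,\qquad M'=\{v\in V: v-gv\in M^\circ\text{ for all }g\in G\},
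\end{equation}
and in particular $M'$ is a lattice. Choose a $G$-invariant inner product on $V$. The covolume of a lattice $N\subset V$ is the volume of its Voronoi cell
\[
\mathcal V(N)=\{x\in V: 2\langle x,v\rangle\le\langle v,v\rangle\text{ for all }v\in N\}.
\]
For $x\in\mathcal V(M^\circ)$, $v\in M'$ and $g\in G$ we have
\[
2\langle x,v-gv\rangle\le\langle v-gv,v-gv\rangle=2\langle v,v\rangle-2\langle v,gv\rangle.
\]
Averaging over $g$ gives $\langle x,v\rangle\le\langle v,v\rangle$. Thus $\mathcal V(M^\circ)\subset2\mathcal V(M')$, and so $[M':M^\circ]\le2^{\dim V}$. If $G$ has order $2$, then its generator acts on $V$ as $-1$ and $M'=\frac12M^\circ$.
\end{proof}

\begin{cor}\label{cor:alg}
If~\eqref{star} holds, then $\#(\Br_1U/\Br k)\le2^\rho$.
\end{cor}

This recovers the bound $256$ of~\cite[Proposition~2.1]{BL} without computation. For a smooth anticanonical boundary it can be refined as follows.

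\begin{prop}\label{prop:alg}
If $U$ is a log K3 surface with smooth boundary $D$, then $\rho\ge1$ and $\#\H^1(k,\Pic\Ubar)\le c_\rho$.
\end{prop}

\begin{proof}
The class $K_X$ is primitive by~\eqref{star}. So, if $\rho\le1$, then $\Xbar$ is a Hirzebruch surface other than $\P^1\times\P^1$; in that case $\rho=1$ and $\Gamma$ acts trivially on $\Pic\Xbar$. For $2\le\rho\le6$, the lattice $\Pic\Xbar$ and its canonical class are those of a del Pezzo surface of degree $9-\rho$, and $\Gamma$ acts through the corresponding Weyl group. Bright and Lyczak computed $\H^1(G,\Pic\Xbar/\Z K_X)$ for all subgroups $G$ of that group, and $c_\rho$ is the largest order that occurs~\cite[Proposition~2.1 and Table~1]{BL}. For $\rho=7,8$ we use Corollary~\ref{cor:alg}.

Now let $\rho\ge9$. Choose a birational morphism $X\to X'$ to a $k$-minimal surface, and put $\Lambda'=\Pic\Xbar'$, $K=K_{X'}$ and $\rho'=9-K^2$. Then $\Pic\Xbar=\Lambda'\oplus\bigoplus_i\Z e_i$, where the exceptional classes $e_i$ are permuted by $\Gamma$, and $K_X=K+\sum e_i$.

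If $\rho'\le1$, then $\Lambda'$ and $\Pic\Xbar$ are permutation modules. So $\H^1(k,\Pic\Ubar)$ is the kernel of the map
\[
\Hom(\Gamma,\Q/\Z)=\H^2(k,\Z)\to\H^2(k,\Pic\Xbar)
\]
induced by $K_X$. The coefficient of $e_1$ is a retraction of $\Z\to\Pic\Xbar$ which is invariant under the stabiliser of $e_1$. Every character in the kernel is therefore trivial on this stabiliser, and there are at most $\rho\le c_\rho$ such characters.

Suppose that $\rho'\ge2$. At each stage of the contraction, the $(-1)$-curves meet the anticanonical curve transversely in one point. Hence $D$ maps isomorphically to an anticanonical curve in $X'$, whose complement $U'$ is a log K3 surface and an open subset of $U$. Since $\Br U\subset\Br U'$, the isomorphism~\eqref{eq:alg} embeds $\H^1(k,\Pic\Ubar)$ in $\H^1(k,P)$, where $P=\Lambda'/\Z K$. If $\rho'\le8$, this group has order at most $2^8\le c_\rho$.

There remains the case $\rho'\ge9$. By Iskovskikh's theorem~\cite{Isk}, a minimal geometrically rational surface is a del Pezzo surface or a conic bundle. So $X'$ is a conic bundle, with $r=\rho'-1$ singular geometric fibres. A basis of $\Lambda'$ consists of a fibre $f$, a section $s$, and the components $l_1,\dots,l_r$ of singular fibres which do not meet $s$. In this basis $K=-2s+bf+\sum l_i$ for some $b\in\Z$. Putting $\eps_i=l_i-f/2$, we find
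\begin{equation}\label{eq:section}
s=-\tfrac12K+\left(\tfrac b2+\tfrac r4\right)f+\tfrac12\sum\eps_i .
\end{equation}
The image $G$ of $\Gamma$ in the automorphism group of $\Lambda'$ fixes $K$ and $f$, and permutes the $\eps_i$ up to sign. By minimality, each $\eps_i$ is sent to $-\eps_i$ by some element. It follows that
\[
(\Lambda')^G=\Z K\oplus\Z f,\qquad P^G=\Z f,
\]
and that $(\Lambda')^\circ$ is the lattice $\Delta$ of integer combinations of the $\eps_i$ with even coordinate sum. From $\av(l_i)=f/2$ and~\eqref{eq:section} we see that $\iota(\Lambda')=4$, and that $\iota(P)$ is $2$ for even $r$ and $4$ for odd $r$. Lemma~\ref{lem:lattice} gives
\begin{equation}\label{eq:conic}
\#\H^1(k,P)\le2^{r-1},\qquad \#\H^1(k,\Lambda')\le2^{r-2}.
\end{equation}

We claim that $\#\H^1(k,P)\le2^{r-3}$ if $r$ is odd. In this case $P^\circ=\Delta$, because $\Z f\oplus\Delta$ has index $4=\iota(P)$ in $P$. For $g\in G$, let $S_g$ be the set of $i$ such that $g\eps_i=-\eps_j$ for some $j$. If $v=\frac12\sum u_i\eps_i$, then $v-gv$ has coordinate sum $\sum_{i\in S_g}u_i$. As $s-gs\in\Delta$, each $S_g$ has even cardinality. These sets cover $\{1,\dots,r\}$ and $r$ is odd, so at least two of them are non-empty and distinct. Now suppose that $v-gv\in\Delta$ for all $g$. Then the $u_i$ are integers, by minimality, and they satisfy two independent congruences modulo $2$. Since $\Delta$ has index $2^{r+1}$ in $\sum\frac12\Z\eps_i$, formula~\eqref{eq:fixed} gives $\#\H^1(G,\Delta)\le2^{r-1}$. Dividing by $\iota(P)$ proves the claim.

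The first inequality in~\eqref{eq:conic} settles the proposition if $\rho$ is odd or if $\rho'\le\rho-2$. If $\rho'=\rho-1$, then $\Pic\Ubar\cong\Lambda'$ and the second inequality gives the bound $2^{\rho-4}$. If $\rho'=\rho$ is even, the claim gives the same bound.
\end{proof}

\subsection{The transcendental Brauer group}

Let $J=\Pic^0_{D/k}$ be the generalised Jacobian of $D$. It is a smooth connected commutative group of dimension $h^1(D,\mathcal O_D)=h^0(X,K_X+D)$. For a log K3 surface, it is an elliptic curve if $D$ is smooth and a one-dimensional torus otherwise. We write $J[n]$ for the $n$-torsion in $J(\kbar)$.

\begin{prop}\label{prop:tr}
For each $n\ge1$ there is an isomorphism of Galois modules $(\Br\Ubar)[n]\cong\Hom(J[n],\Z/n\Z)$. If $J$ is an elliptic curve, then $(\Br\Ubar)^\Gamma$ is isomorphic to a finite subgroup of $J'(k)$ for some elliptic curve $J'$ isogenous to $J$. If $J$ is a one-dimensional torus, then $\#(\Br\Ubar)^\Gamma\le w(k)$.
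\end{prop}

Special cases of the first statement are found in~\cite[Theorem~4.9]{JS} and~\cite[Theorem~1.1]{Alfaraj}.

\begin{proof}
We have $\H^1(\Xbar,\mu_n)=0$ and $\H^1(\Dbar,\mu_n)=J[n]$, whence an exact sequence
\begin{equation}\label{eq:compact}
0\to J[n]\to\H^2_c(\Ubar,\mu_n)\to\H^2(\Xbar,\mu_n)\to\H^2(\Dbar,\mu_n).
\end{equation}
Poincar\'e duality identifies $\H^2(\Ubar,\mu_n)$ with $\Hom(\H^2_c(\Ubar,\mu_n),\Z/n\Z)$, and similarly for $\Xbar$. So the sequence
\[
\H^2(\Xbar,\mu_n)\to\H^2(\Ubar,\mu_n)\to\Hom(J[n],\Z/n\Z)\to0
\]
is exact. Its first term is $(\Pic\Xbar)/n$, since $\Br\Xbar=0$, and has image $(\Pic\Ubar)/n$. The Kummer sequence on $\Ubar$ now gives the first statement.

Let $I\subset J[n]$ be generated by the elements $\gamma x-x$, with $\gamma\in\Gamma$ and $x\in J[n]$. Then $(\Br\Ubar)[n]^\Gamma$ is dual, hence isomorphic, to $J[n]/I$. This is a group of $k$-rational points on $J'=J/I$. If $J$ is an elliptic curve, its order is at most $T(k)$. If $J$ is a one-dimensional torus, then $J'(k)$ is $k^\times$ or the group of elements of norm $1$ in a quadratic extension. A root of unity $\zeta$ in either group satisfies $\zeta+\zeta^{-1}\in k$, so the order is at most $w(k)$. These bounds are independent of $n$, and $\Br\Ubar$ is torsion, so $(\Br\Ubar)^\Gamma=(\Br\Ubar)[n]^\Gamma$ for some $n$.
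\end{proof}

The group $\Br U/\Br_1U$ embeds in $(\Br\Ubar)^\Gamma$. Together with Corollary~\ref{cor:alg} and Proposition~\ref{prop:alg}, this proves the inequalities in Theorems~\ref{thm:dP} and~\ref{thm:logK3}, and one direction of Theorem~\ref{thm:tr}.

\begin{remark}
If $J$ is unipotent, then $\Br\Ubar=0$. We therefore have
\[
\#(\Br U/\Br k)\le2^\rho\max\{T(k),w(k)\}
\]
whenever~\eqref{star} holds and $h^0(X,K_X+D)\le1$. The last condition is met by the support of any effective anticanonical divisor, however singular.
\end{remark}

\section{Proof of sharpness}

\subsection{The period map}

Assume that~\eqref{star} holds and that $J$ is an elliptic curve or a torus. Let $Q\subset\Pic\Xbar$ be the group of classes orthogonal to every component of $\Dbar$. Restriction to $\Dbar$ defines the $\Gamma$-equivariant \emph{period map} $\phi\colon Q\to J(\kbar)$. Put
\[
M_n=\frac{\{(q,x)\in Q\times J(\kbar):\phi(q)=nx\}}{\{(nq,\phi(q)):q\in Q\}}.
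\]
Since $J(\kbar)$ is divisible, there is an exact sequence $0\to J[n]\to M_n\to Q/nQ\to0$. The next lemma is an instance of the description of cohomology by $1$-motives, which goes back to Deligne~\cite{Deligne} and, for surfaces, to Carlson~\cite{Carlson}.

\begin{lem}\label{lem:motive}
There is an isomorphism of Galois modules $M_n\to\H^2_c(\Ubar,\mu_n)$ whose restriction to $J[n]$ is, up to sign, the inclusion in~\eqref{eq:compact}.
\end{lem}

\begin{proof}
The group $\H^2_c(\Ubar,\mu_n)$ is the cohomology of $\Xbar$ relative to $\Dbar$, and so classifies $\mu_n$-gerbes on $\Xbar$ together with a trivialisation over $\Dbar$. Represent $(q,x)$ by line bundles $\mathcal L$ on $\Xbar$ and $\mathcal N$ on $\Dbar$, and choose an isomorphism $\mathcal N^{\otimes n}\cong\mathcal L|_{\Dbar}$. This trivialises over $\Dbar$ the gerbe of $n$th roots of $\mathcal L$. The resulting class is independent of the chosen isomorphism, because $\H^0(\Dbar,\Gm)$ is divisible. The construction is additive and $\Gamma$-equivariant. It kills $(nq,\phi(q))$, for which the trivialisation extends to $\Xbar$.

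We obtain a map on $M_n$ which is as stated on $J[n]$, and which induces the Kummer map from $Q/nQ$ to the kernel of $\H^2(\Xbar,\mu_n)\to\H^2(\Dbar,\mu_n)$. It suffices to show that this last map is bijective. Let $\Dbar$ have $t$ components. Condition~\eqref{star} says that $0\to\Z^t\to\Pic\Xbar\to\Pic\Ubar\to0$ is an exact sequence of lattices. As $\Pic\Xbar$ is unimodular, the dual sequence is $0\to Q\to\Pic\Xbar\to\Z^t\to0$. Its reduction modulo $n$ is the required exact sequence $0\to Q/nQ\to\H^2(\Xbar,\mu_n)\to\H^2(\Dbar,\mu_n)$.
\end{proof}

Thus elements of $\H^2(\Ubar,\mu_n)^\Gamma$ are $\Gamma$-invariant homomorphisms $M_n\to\Z/n\Z$, and their images in $\Br\Ubar$ are given by restriction to $J[n]$.

\begin{prop}\label{prop:lift}
Let $\pi\colon J'\to J$ be an isogeny with kernel $A\subset J'(k)$. Suppose that $\phi=\pi\circ\phi'$ for a $\Gamma$-equivariant homomorphism $\phi'\colon Q\to J'(\kbar)$. Then $\Br U/\Br_1U$ contains a subgroup isomorphic to $A$.
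\end{prop}

\begin{proof}
Let $n$ kill $A$, and let $\psi\colon J\to J'$ be the isogeny with $\psi\pi=n$ and $\pi\psi=n$. The formula $(q,x)\mapsto\psi(x)-\phi'(q)$ defines an equivariant homomorphism $M_n\to A$, whose restriction to $J[n]$ is surjective. Since $\Gamma$ acts trivially on $A$, we obtain a subgroup $\Hom(A,\Z/n\Z)$ of $\H^2(\Ubar,\mu_n)^\Gamma$ which injects into $\Br\Ubar$.

To descend these classes, let $\mu\subset\kbar^\times$ be the group of all roots of unity. Then $\H^1(\Ubar,\mu)=0$ by~\eqref{star}. Also $\H^3(k,\mu)=\H^3(k,\Gm)=0$, because $\kbar^\times/\mu$ is uniquely divisible. By the Hochschild--Serre spectral sequence, $\H^2(U,\mu)\to\H^2(\Ubar,\mu)^\Gamma$ is surjective. So our classes lie in the image of $\Br U$.
\end{proof}

\subsection{Surfaces with smooth boundary}

Let $\Lambda$ be the lattice with orthogonal basis $e_0,\dots,e_\rho$, where $e_0^2=1$ and $e_i^2=-1$ for $i\ge1$, and put $\kappa=-3e_0+e_1+\dots+e_\rho$. We use the following finite root systems $R\subset\kappa^\perp$.
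\begin{itemize}
\item For $2\le\rho\le8$, let $R$ consist of all $\alpha\in\kappa^\perp$ with $\alpha^2=-2$. Its type is $\mathsf A_1$, $\mathsf A_1+\mathsf A_2$, $\mathsf A_4$, $\mathsf D_5$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$ respectively.
\item For $\rho\ge9$, let $R$ consist of the vectors $\pm(e_i-e_j)$ and $\pm(e_0-e_1-e_i-e_j)$ with $2\le i<j\le\rho$. Its type is $\mathsf D_{\rho-1}$.
\end{itemize}
The Weyl group $W$ of $R$ acts on $\Lambda$. It is generated by the reflections in those elements of $R$ which have the form $e_i-e_j$ or $e_0-e_i-e_j-e_l$. Let $\Sigma$ be the union of $R$ and the $W$-orbit of $e_1-e_2$. This is a finite $W$-stable set containing $e_i-e_j$ for $1\le i<j\le\rho$, and none of its elements is orthogonal to all of $R$.

The next lemma combines Galois descent with the classical Cremona action on blow-ups of points of a plane cubic; for an account of the latter see~\cite{McMullen}.

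\begin{lem}\label{lem:descent}
Let $E$ be an elliptic curve over $k$, let $\Gamma$ act on $\Lambda$ through a continuous homomorphism $\theta\colon\Gamma\to W$, and let $\phi\colon\Lambda\to E(\kbar)$ be an equivariant homomorphism which kills no element of $\Sigma$. Then there are a surface $X$ over $k$, an anticanonical curve $D\cong E$ on $X$, and an equivariant isometry $\Pic\Xbar\cong\Lambda$ taking $K_X$ to $\kappa$, such that $v\in\Lambda$ restricts on $\Dbar$ to the class
\begin{equation}\label{eq:restrict}
[\phi(v)]-[O]-(\kappa\cdot v)[O].
\end{equation}
In particular, the period map is the restriction of $\phi$ to $\kappa^\perp$. If $\rho\le8$, then $X$ is a del Pezzo surface.
\end{lem}

\begin{proof}
Let $\lambda\colon\Lambda\to E(\kbar)$ be any homomorphism which kills no element of $\Sigma$, and define $\tilde\lambda\colon\Lambda\to\Pic\Ebar$ by~\eqref{eq:restrict} with $\lambda$ in place of $\phi$. Embed $\Ebar$ in $\P^2$ by the class $\tilde\lambda(e_0)$ of degree $3$, and let $Y_\lambda$ be the blow-up of the distinct points $p_i=\lambda(e_i)$, for $1\le i\le\rho$. The strict transform of $\Ebar$ is anticanonical. Under the usual identification $\Pic Y_\lambda=\Lambda$, restriction to this curve is $\tilde\lambda$.

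Suppose that $\rho\le8$. A line through three of the points, a conic through six, or a cubic through eight which is singular at one of them would, by B\'ezout's theorem, give a root $\alpha$ with $\lambda(\alpha)=0$. So the points are in general position, and $Y_\lambda$ is a del Pezzo surface.

We claim that, for any $\rho$ and each $\sigma\in W$, there is a unique isomorphism $Y_{\lambda\sigma}\to Y_\lambda$ which is the identity on $\Ebar$ and induces $\sigma$ on $\Lambda$. For uniqueness, note that an automorphism acting trivially on $\Lambda$ comes from an automorphism of $\P^2$, which is trivial if it fixes a cubic pointwise. It is enough to prove existence for our generators of $W$. The reflection in $e_i-e_j$ just renumbers the points. Let $\sigma$ be the reflection in $e_0-e_i-e_j-e_l\in R$. The points $p_i,p_j,p_l$ are not collinear, so after blowing them up we may contract the three lines joining them. This gives a second plane, in which a line has class $\sigma e_0$. Each contracted curve meets $\Ebar$ transversely in one point, so $\Ebar$ is embedded in the second plane by $\tilde\lambda(\sigma e_0)$. The surface $Y_\lambda$ is the blow-up of this plane in the distinct points $\lambda(\sigma e_1),\dots,\lambda(\sigma e_\rho)$, which proves the claim.

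Each $\gamma\in\Gamma$ gives a $\gamma$-semilinear isomorphism from $Y_\phi$ to $Y_{\gamma\phi}=Y_{\phi\theta(\gamma)}$. Composing it with the isomorphism of the claim, we get a $\gamma$-semilinear automorphism of $Y_\phi$ which extends the natural one of $\Ebar$ and induces $\theta(\gamma)$ on $\Lambda$. By uniqueness, these automorphisms form an action of $\Gamma$. The whole construction is defined over the finite extension fixed by $\ker\theta$, and $Y_\phi$ is projective, so Galois descent produces $X$ and $D$.
\end{proof}

\begin{cor}\label{cor:construct}
Let $E'$ be an elliptic curve over $k$, let $A\subset E'(k)$ be a finite subgroup, and let $\theta\colon\Gamma\to W$ be continuous. Suppose that every irreducible constituent of the representation $\Q R$ of $\Gamma$ occurs in $E'(\kbar)\otimes\Q$. Then there is a log K3 surface $U$ with boundary $E'/A$, with $\Pic\Ubar\cong\Lambda/\Z\kappa$, and with
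\[
\#(\Br U/\Br k)\ge\#\H^1(k,\Lambda/\Z\kappa)\cdot\#A.
\]
If $\rho\le8$, then its compactification $X$ is a del Pezzo surface.
\end{cor}

\begin{proof}
Each $\alpha\in\Sigma$ has a non-zero projection to some irreducible summand of $\Q R$. So the maps killing $\alpha$ form a proper subspace of $\Hom_\Gamma(\Lambda,E'(\kbar)\otimes\Q)$. Choose a map outside these finitely many subspaces. A non-zero multiple of it lifts to an equivariant map $\phi'\colon\Lambda\to E'(\kbar)$, which sends $\Sigma$ to points of infinite order. Let $\pi\colon E'\to E'/A$ be the quotient map. Apply Lemma~\ref{lem:descent} to $\pi\phi'$, and then use~\eqref{eq:alg} and Proposition~\ref{prop:lift}.
\end{proof}

Quadratic characters satisfying the hypothesis of the corollary always exist.

\begin{lem}\label{lem:hilbert}
Let $E'$ be an elliptic curve over $k$, let $k'/k$ be a finite extension, and let $n\ge1$. There is a point $y\in E'(\kbar)$ with the following properties: $x=ny$ has infinite order; $\Gamma$ acts on $x$ through a quadratic character $\chi$; and the points $\pm y+t$, for $t\in E'[n]$, are all conjugate over $k'$. In particular, $\chi$ is non-trivial on $\Gal(\kbar/k')$.
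\end{lem}

\begin{proof}
Consider the composite $E'\xrightarrow{n}E'\to E'/\{\pm1\}=\P^1$. By Hilbert's irreducibility theorem, infinitely many points of $\P^1(k)$ have a fibre which is irreducible over $k'$. By Northcott's theorem, only finitely many points of $\P^1(k)$ lie under torsion points. Take $y$ in one of the other irreducible fibres.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dP}]
Only the equality statement remains. Choose $E'$ whose torsion subgroup $A\subset E'(k)$ has order $T(k)$, and let $\chi$ be given by Lemma~\ref{lem:hilbert}. For $\rho=7,8$ the group $W$ contains an involution acting as $-1$ on $\Q R$; let $\Gamma$ act through $\chi$ by this involution. It acts as $-1$ on $\Lambda/\Z\kappa$, so $\H^1(k,\Lambda/\Z\kappa)$ has order $2^\rho$. Corollary~\ref{cor:construct} gives a surface of degree $9-\rho$ attaining the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tr}]
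Let $A\subset E'(k)$ be a finite subgroup, which we must realise. Put $\rho=9-d$ and $n=2\cdot(2^8T(k))!$, and let $\pi\colon E'\to E=E'/A$ be the quotient map. Extend $\alpha_1=e_1-e_2$ to a maximal set $\alpha_1,\dots,\alpha_s$ of pairwise orthogonal roots in $R=\Sigma$. Use Lemma~\ref{lem:hilbert} to choose $y_s,\dots,y_1$ in this order, taking $k'$ each time to be the field of definition of $E'[n]$ and of the points already chosen. The characters $\chi_i$ are distinct, so the points $x_i=ny_i$ are linearly independent.

Let $\gamma\in\Gamma$ act on $\Lambda$ by the product of the reflections in those $\alpha_i$ for which $\chi_i(\gamma)=-1$. Then
\[
\phi'(v)=\sum_i(v\cdot\alpha_i)x_i
\]
is equivariant. By maximality of the set of $\alpha_i$, it sends every root to a point of infinite order. Lemma~\ref{lem:descent}, applied to $\pi\phi'$, gives a surface $U$ of degree $d$. By Proposition~\ref{prop:lift}, the group $\Br U/\Br_1U$ contains a copy of $A$.

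It remains to show that this group has order at most $\#A$. By Theorem~\ref{thm:dP}, $n/2$ kills $\Br U/\Br k$. As $2\Br k$ is divisible, every element of $\Br U$ differs by a constant from one killed by $n$, and the latter comes from $\H^2(U,\mu_n)$. Its image in $\Br\Ubar$ is therefore the restriction to $E[n]$ of a $\Gamma$-invariant map $h\colon M_n\to\Z/n\Z$.

The class $q=e_0-2e_1-e_2$ lies in $\kappa^\perp$ and has $q\cdot\alpha_1=1$. Consider
\[
z=\Bigl(q,\ \sum_i(q\cdot\alpha_i)\pi(y_i)\Bigr)\in M_n.
\]
For each $t\in E'[n]$, some $\gamma\in\Gamma$ fixes $y_2,\dots,y_s$ and sends $y_1$ to $y_1+t$. This $\gamma$ fixes every $x_i$, so acts trivially on $\Lambda$, and hence $\gamma z-z=(0,\pi(t))$. Thus $h$ vanishes on $\pi(E'[n])$, which has index $\#A$ in $E[n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logK3}(1)]
We construct surfaces attaining the bound. Keep $E'$, $A$ and $\chi$ as in the proof of Theorem~\ref{thm:dP}, which covers $\rho=7,8$. Theorem~\ref{thm:tr} covers $\rho=2$. For $\rho=1$, blow up $\P^2$ at the origin of a Weierstrass model of $E'/A$; the period map is zero, so Proposition~\ref{prop:lift} applies.

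Let $\rho\ge11$ be odd. Then $W$ again contains an involution acting as $-1$ on $\Q R$, and we let $\Gamma$ act by it through $\chi$. For a group $G$ of order $2$ we have $\av(M)\subset\frac12M^G$, and so $\iota(M)\le2^{\rk M^G}$. Lemma~\ref{lem:lattice} then gives
\[
\#\H^1(k,\Lambda/\Z\kappa)\ge2^{\rho-2}=c_\rho,\qquad \#\H^1(k,\Lambda)\ge2^{\rho-3}=c_{\rho+1}.
\]
By the first inequality, the surface of Corollary~\ref{cor:construct} attains the bound. Now blow up the origin $O\in D(k)$ and take the strict transform of $D$ as boundary. This gives a log K3 surface of rank $\rho+1$, with geometric Picard group $\Lambda$. By~\eqref{eq:restrict}, its period map still lifts to $E'$: extend $\phi'$ by zero on the new exceptional class. So this surface also attains the bound. In the same way, we may blow up the example of rank $8$ once or twice. The geometric Picard groups are $\Lambda=\Z\kappa\oplus\kappa^\perp$ and $\Lambda\oplus\Z$, whose first cohomology has order $2^8$. This covers $\rho=9,10$.

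Finally let $k=\Q$ and $\rho\in\{3,5,6\}$. Infinitely many $j$-invariants occur among the curves with $16$ rational torsion points, so we may take $E'$ to be $y^2=F(x)=x^3+ax+b$ with $ab\ne0$. It suffices to find $\theta$ as in Corollary~\ref{cor:construct} with $\#\H^1(\Q,\Lambda/\Z\kappa)\ge c_\rho$.

Fearnley, Kisilevsky and Kuwata~\cite[Theorem~C]{FKK} proved that an elliptic curve over $\Q$ with at least six rational points gains rank in infinitely many cyclic cubic fields. Fix one such field for $E'$. The two-dimensional rational representation of its Galois group, which is the action on $\mathsf A_2$ by rotations, occurs in $E'(\bar\Q)\otimes\Q$. For $\rho=6$, let $\Gamma$ act in this way on each summand of a subsystem $3\mathsf A_2\subset\mathsf E_6$. For $\rho=3$, let it act in this way on $\mathsf A_2$, and through $\chi$ on $\mathsf A_1$. In both cases the image of $\Gamma$ is generated by one element $g$ having no non-zero fixed vector in $\Q R$. The first cohomology has order $\det(1-g\mid\Q R)$, which is $27$ and $6$ respectively.

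For $\rho=5$ we use a rational curve of the kind found by Kuwata and Wang~\cite{KW}. Let $\chi$ correspond to $\Q(\sqrt\delta)$, and put
\[
\nu=\delta u^2,\qquad x=-\frac{b(\nu^2+\nu+1)}{a\nu(\nu+1)},\qquad\text{so that}\quad F(\nu x)=\nu^3F(x).
\]
As a function of $u$, $F(x)$ has a pole of order $3$. By the theorems of Hilbert and Northcott we can choose $u\in\Q$ so that neither $F(x)$ nor $\delta F(x)$ is a square, and so that the points of $E'$ with abscissae $x$ and $\nu x$ have infinite order. Hence there is a quadratic character $\chi'$ such that $\chi'$ and $\chi\chi'$ are non-trivial and occur in $E'(\bar\Q)\otimes\Q$. Let $\Gamma$ act diagonally, in the standard coordinates of $\mathsf D_5$, by $(\chi,\chi,\chi,\chi',\chi\chi')$. The product of these characters is trivial, so the action is through $W$. The lattice $\Lambda/\Z\kappa$ is the dual root lattice $\Z^5+\Z(\frac12,\dots,\frac12)$, which has index $16$ in $\frac12\Z^5$. By~\eqref{eq:fixed}, its first cohomology has order at least $16$.
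\end{proof}

\subsection{Surfaces with singular boundary}

Here the extremal surfaces can be written down explicitly.

\begin{proof}[Proof of Theorem~\ref{thm:logK3}(2)]
Let $k$ have a real place, let $\rho\ge0$, and put $n=w(k)\ge6$. Then $k(\zeta_n)=k(\sqrt a)$ is a quadratic extension; let $\chi$ be its character, so that $\gamma\zeta_n=\zeta_n^{\chi(\gamma)}$. Consider the conic bundle
\[
x^2-ay^2=F(t)z^2,\qquad F(t)=\prod_{i=1}^{\rho+1}(1-i^nt).
\]
We complete it to a smooth projective surface $Y\to\P^1$ by using the coordinates $1/t$ and $(x/t^e:y/t^e:z)$ near $t=\infty$, where $e=\lceil(\rho+1)/2\rceil$. Put $u=(x+\sqrt a\,y)/z$ and $v=(x-\sqrt a\,y)/z$, so that $uv=F(t)$. The two conjugate sections $z=0$ and the fibres over $0$ and $\infty$ form a cycle of rational curves. This cycle is anticanonical, being minus the divisor of $\frac{du}{u}\wedge\frac{dt}{t}$. Let $X$ be the blow-up of $Y$ at the $k$-point $t=0$, $u=v=1$, and let $D$ be the strict transform of the cycle. It is again anticanonical.

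The surface $\Ubar$ contains the torus $\Gm^2$ with coordinates $u,t$. The complement of the torus consists of the affine lines $L_i=\{u=0,\ t=i^{-n}\}$, for $1\le i\le\rho+1$, and the affine part $L_0$ of the exceptional curve. On $\Ubar$ we have
\[
\operatorname{div}(u)=L_1+\dots+L_{\rho+1},\qquad\operatorname{div}(t)=L_0.
\]
Over $\mathbb C$, small loops around $L_1$ and $L_0$ therefore generate the fundamental group of the torus. So $\Ubar$ is simply connected, and $U$ is a log K3 surface. Moreover $\Pic\Ubar$ is free with basis $L_2,\dots,L_{\rho+1}$. For $i\ge1$, the sum of $L_i$ and its conjugate is the divisor of $1-i^nt$. Hence $\Gamma$ acts on $\Pic\Ubar$ through $\chi$, and $\#(\Br_1U/\Br k)=2^\rho$.

Let $l_i$ be the class of the closure of $L_i$. The lattice $Q$ is dual to $\Pic\Ubar$; it has basis $l_i-l_1$, for $2\le i\le\rho+1$, and $\Gamma$ acts on it through $\chi$. The closures of $L_1,\dots,L_{\rho+1}$ all meet the same section $S$ in $\Dbar$. Identify $J(\kbar)$ with $\kbar^\times$ by sending the divisor $[t_1]-[t_2]$ on $S$ to $t_1/t_2$. The same divisor on the conjugate section has the opposite class, since the sum of the two is the divisor of $(t-t_1)/(t-t_2)$ on $\Dbar$. So $\gamma\in\Gamma$ acts on $J(\kbar)$ by $c\mapsto\gamma(c)^{\chi(\gamma)}$, and in particular $J[n]\subset J(k)$.

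The period map sends $l_i-l_1$ to $i^{-n}$. It is thus the $n$th power of the equivariant map sending $l_i-l_1$ to $i^{-1}$. Proposition~\ref{prop:lift}, applied to multiplication by $n$ on $J$, gives $\#(\Br U/\Br_1U)\ge n$. Therefore $\#(\Br U/\Br k)=2^\rho w(k)$.
\end{proof}

\begin{remark}
For a smooth boundary, $3\le\rho\le6$ and a general field $k$, we have not determined the exact maximum; Theorems~\ref{thm:tr} and~\ref{thm:logK3} place it between $T(k)$ and $c_\rho T(k)$. What is missing is the hypothesis of Corollary~\ref{cor:construct} for a curve with $T(k)$ torsion points. For $\rho=4$ it asks that such a curve gain rank in a cyclic quintic extension, which we have not established even over $\Q$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alfaraj} A.~Alfaraj. Brauer groups of certain affine cubic surfaces. arXiv:2509.16042.

\bibitem{BL} M.~Bright and J.~Lyczak. A uniform bound on the Brauer groups of certain log K3 surfaces. \emph{Michigan Math. J.}, 68:377--384, 2019. arXiv:1705.04529.

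\bibitem{Carlson} J.~A. Carlson. The one-motif of an algebraic surface. \emph{Compositio Math.}, 56:271--314, 1985.

\bibitem{CTWX} J.-L. Colliot-Th\'el\`ene, D.~Wei, and F.~Xu. Brauer--Manin obstruction for Markoff surfaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 21:1257--1313, 2020.

\bibitem{CTW} J.-L. Colliot-Th\'el\`ene and O.~Wittenberg. Groupe de Brauer et points entiers de deux familles de surfaces cubiques affines. \emph{Amer. J. Math.}, 134:1303--1327, 2012.

\bibitem{Deligne} P.~Deligne. Th\'eorie de Hodge, III. \emph{Publ. Math. IH\'ES}, 44:5--77, 1974.

\bibitem{DEHMZ} M.~Derickx, A.~Etropolski, M.~van Hoeij, J.~S. Morrow, and D.~Zureick-Brown. Sporadic cubic torsion. \emph{Algebra Number Theory}, 15:1837--1864, 2021.

\bibitem{FKK} J.~Fearnley, H.~Kisilevsky, and M.~Kuwata. Vanishing and non-vanishing Dirichlet twists of $L$-functions of elliptic curves. \emph{J. Lond. Math. Soc. (2)}, 86:539--557, 2012. arXiv:0711.1771.

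\bibitem{Harpaz} Y.~Harpaz. Geometry and arithmetic of certain log K3 surfaces. \emph{Ann. Inst. Fourier}, 67:2167--2200, 2017.

\bibitem{Isk} V.~A. Iskovskikh. Minimal models of rational surfaces over arbitrary fields. \emph{Math. USSR-Izv.}, 14:17--39, 1980.

\bibitem{JS} J.~Jahnel and D.~Schindler. On integral points on degree four del Pezzo surfaces. \emph{Israel J. Math.}, 222:21--62, 2017. arXiv:1602.03118.

\bibitem{Kamienny} S.~Kamienny. Torsion points on elliptic curves and $q$-coefficients of modular forms. \emph{Invent. Math.}, 109:221--229, 1992.

\bibitem{KM} M.~A. Kenku and F.~Momose. Torsion points on elliptic curves defined over quadratic fields. \emph{Nagoya Math. J.}, 109:125--149, 1988.

\bibitem{KW} M.~Kuwata and L.~Wang. Topology of rational points on isotrivial elliptic surfaces. \emph{Internat. Math. Res. Notices}, (4):113--123, 1993.

\bibitem{LM} D.~Loughran and V.~Mitankin. Integral Hasse principle and strong approximation for Markoff surfaces. \emph{Int. Math. Res. Not.}, (18):14086--14122, 2021.

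\bibitem{Mazur} B.~Mazur. Modular curves and the Eisenstein ideal. \emph{Publ. Math. IH\'ES}, 47:33--186, 1977.

\bibitem{McMullen} C.~T. McMullen. Dynamics on blowups of the projective plane. \emph{Publ. Math. IH\'ES}, 105:49--89, 2007.

\bibitem{Merel} L.~Merel. Bornes pour la torsion des courbes elliptiques sur les corps de nombres. \emph{Invent. Math.}, 124:437--449, 1996.

\bibitem{OS} M.~Orr and A.~N. Skorobogatov. Finiteness theorems for K3 surfaces and abelian varieties of CM type. \emph{Compos. Math.}, 154:1571--1592, 2018.

\bibitem{Parent} P.~Parent. Bornes effectives pour la torsion des courbes elliptiques sur les corps de nombres. \emph{J. Reine Angew. Math.}, 506:85--116, 1999.

\bibitem{SZ} A.~N. Skorobogatov and Yu.~G. Zarhin. A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces. \emph{J. Algebraic Geom.}, 17:481--502, 2008.

\bibitem{VA} A.~V\'arilly-Alvarado. Arithmetic of K3 surfaces. In \emph{Geometry over nonclosed fields}, Simons Symp., pages 197--248. Springer, 2017.

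\end{thebibliography}

\end{document}
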